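\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cl}[1]{\mathbf{cl}[#1]}
\newcommand{\intr}[1]{\mathbf{int}[#1]}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}

\begin{document}
\title{Particle Displacement in Conservative Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that each state of a cellular automaton holds some number of
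particles, and that the total number is conserved. Pivato and Fuk\'s
showed that, in one dimension, the particles can be moved from their old
sites to their new ones by a local rule. We prove this by a short
induction on the width of the neighbourhood, which gives Pivato's bounds
on speed and range without any flux function or estimate.

We also shorten the proof of Pivato's characterization of conservation by
inequalities and, by a separate argument, obtain displacement rules in
every dimension.
\end{abstract}

Let $\A$ be a finite set, $\X$ a discrete abelian group, and $\B\subset\X$
a finite set with $0\in\B=-\B$. Write $\ba_\W$ for the restriction of a
configuration $\ba\in\A^\X$ to $\W\subset\X$, and define the {\bf shifts}
by $(\sigma^z\ba)_x=a_{x+z}$. A {\bf local map} $\f:\A^\B\to\A$ determines
a {\bf cellular automaton} (CA) $\F:\A^\X\to\A^\X$, namely
$\F(\ba)_y=\f(\ba_{y+\B})$. We abbreviate $\F(\ba)$ to $\ba'$.

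Let $\phi:\A\to[0,\infty)$. A state on which $\phi$ vanishes is a
{\bf vacuum} state. As in \cite{Pivato}, we assume there is at least one,
and fix such a state $o$. Put
\[
 \Sigma_\W\phi(\ba)=\sum_{x\in\W}\phi(a_x),\qquad
 \Sigma\phi(\ba)=\Sigma_\X\phi(\ba).
\]
The {\bf support} of $\ba$ is $\{x\;;\;\phi(a_x)>0\}$, and $\F$
{\bf conserves} $\phi$ if $\Sigma\phi(\ba')=\Sigma\phi(\ba)$ whenever
$\ba$ has finite support. When $\phi$ takes values in
$\N=\{0,1,2,\dots\}$, we speak of $\phi(a_x)$ {\bf particles} at $x$.

\begin{example}\label{ex:184}
Take $\X=\Z$, $\A=\{0,1\}$, $\phi(s)=s$ and $\B=\{-1,0,1\}$. The traffic
rule, CA \#184, has local map $\f(s,w,t)=s\cdot(1-w)+w\cdot t$. It
conserves $\phi$, since its effect is to advance every particle that has
an empty site ahead of it.
\end{example}

The main result of Pivato's paper \cite[Proposition 11]{Pivato} is that
every $\N$-valued conservation law on $\Z$ is explained by a local motion
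of this kind. His proof rests on a characterization of conservation by
inequalities \cite[Theorem 6]{Pivato}. Fuk\'s \cite{Fuks} found the
particle representation independently, and the shortest argument we know
of is sketched by Moreira, Boccara and Goles \cite[Theorem 5]{MBG}. Pivato
asked whether the result extends to $\Z^D$. Kari and Taati \cite{KT}
treated $D=2$; we know of no earlier answer for $D\geq3$.

In \S\ref{S:ineq}, we prove the characterization by inequalities. In
\S\ref{S:line}, we give the new proof of the one-dimensional theorem. In
\S\ref{S:higher}, we answer Pivato's question for all $D$. The proofs in
these three sections are independent of each other and use no outside
results.

\section{A Characterization by Inequalities}\label{S:ineq}

For $\W\subset\X$, let $\cl{\W}=\W+\B$ and
$\intr{\W}=\{x\;;\;x+\B\subset\W\}$. Since $\B=-\B$, we have
$\cl{\X\setminus\W}=\X\setminus\intr{\W}$.

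\begin{thm}[Pivato]\label{thm:ineq}
$\F$ conserves $\phi:\A\to[0,\infty)$ if and only if
\begin{equation}\label{eq:ineq}
 \Sigma_{\intr{\W}}\phi(\ba)\ \leq\ \Sigma_\W\phi(\ba')\ \leq\
 \Sigma_{\cl{\W}}\phi(\ba)
\end{equation}
for all $\ba\in\A^\X$ and all finite $\W\subset\X$.
\end{thm}

\begin{proof}
``$\Longrightarrow$'': The three sums depend only on $\ba_{\cl{\W}}$, so
we may assume that $\ba$ has finite support. Given any $\V\subset\X$,
finite or not, let $\bc$ equal $\ba$ on $\cl{\V}$ and $o$ elsewhere. Then
\[
 \Sigma_\V\phi(\ba')=\Sigma_\V\phi(\bc')\leq\Sigma\phi(\bc')
 =\Sigma\phi(\bc)=\Sigma_{\cl{\V}}\phi(\ba).
\]
The case $\V=\W$ is the upper bound. Subtracting the case
$\V=\X\setminus\W$ from $\Sigma\phi(\ba')=\Sigma\phi(\ba)$ gives the lower
bound.

``$\Longleftarrow$'': If $\ba$ has finite support $\V$, then both outer
sums in \eqref{eq:ineq} equal $\Sigma\phi(\ba)$ for every finite
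$\W\supset\cl{\V}$. Take the supremum over these $\W$.
\end{proof}

Truncation and complementation are Pivato's ideas. Allowing $\V$ to be
infinite removes the nested auxiliary regions from his proof.

\section{Constructing Displacement Rules}\label{S:line}

From now on $\phi:\A\to\N$. Following \cite{Pivato}, a {\bf particle
displacement rule} (PDR) specifies, for each $\ba\in\A^\X$ and
$x,y\in\X$, the number $\dd_{x\to y}(\ba)\in\N$ of particles sent from $x$
to $y$, subject to:
\begin{description}
\item[(D1)] $\dd_{x\to y}(\sigma^z\ba)=\dd_{x+z\to y+z}(\ba)$ for all
 $z\in\X$;
\item[(D2)] $\dd_{x\to y}(\ba)=0$ unless $y\in x+\B$;
\item[(D3)] $\dd_{x\to y}(\ba)$ depends only on $\ba_{x+\B+\B}$.
\end{description}
It is {\bf compatible} with $\F$ and $\phi$ if we always have
\[
 \textbf{(C1)}\quad\sum_y\dd_{x\to y}(\ba)=\phi(a_x),\qquad\qquad
 \textbf{(C2)}\quad\sum_x\dd_{x\to y}(\ba)=\phi(a'_y).
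\]

\begin{thm}[Pivato, Fuk\'s]\label{thm:line}
Let $\X=\Z$ and $\B=[-r..r]$. If $\F$ conserves $\phi:\A\to\N$, then some
PDR is compatible with $\F$ and $\phi$.
\end{thm}

Call $g:\A^n\to\N$ a {\bf density} of width $n$ if
\begin{equation}\label{eq:density}
 \sum_I g(\ba_I)=\Sigma\phi(\ba)\qquad
 \mbox{for all $\ba$ of finite support,}
\end{equation}
where $I$ runs over all intervals of $n$ sites. Conservation says that
$\phi\circ\f$ is a density of width $2r+1$. The only density of width $1$
is $\phi$, as the configurations $\dots ooo\dots$ and $\dots oso\dots$
show. We pass from $\phi\circ\f$ to $\phi$ one site at a time.

\begin{prop}\label{prop:split}
If $g$ is a density of width $n+1\geq2$, then there are
$\alpha,\beta:\A^n\to\N$ such that
\begin{equation}\label{eq:split}
 g(swt)=\alpha(sw)+\beta(wt)\qquad
 \mbox{for all $s,t\in\A$ and $w\in\A^{n-1}$,}
\end{equation}
and $\alpha+\beta$ is a density of width $n$.
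\end{prop}

\begin{proof}
Apply \eqref{eq:density} to $\dots oo\,swt\,oo\dots$, and change $s$ to
another state $\tilde s$. The change in the right side does not depend on
$t$. Nor does the change in $g(\ba_I)$, if $I$ misses the site of $s$ or
the site of $t$. Just one $I$ contains both sites, so
$g(swt)-g(\tilde swt)$ does not depend on $t$. We may therefore define
\[
 \alpha(sw)=\max_{\tilde s}\,\bigl(g(swt)-g(\tilde swt)\bigr),\qquad
 \beta(wt)=\min_{\tilde s}\,g(\tilde swt).
\]
These lie in $\N$ and satisfy \eqref{eq:split}. Summing \eqref{eq:split}
along a configuration shows that $\alpha+\beta$ is a density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Starting from $g_{2r+1}=\phi\circ\f$, Proposition \ref{prop:split} gives
densities $g_{2r},\dots,g_1=\phi$ with
\[
 g_n=\alpha_n+\beta_n,\qquad g_{n+1}(swt)=\alpha_n(sw)+\beta_n(wt).
\]
Fix any $\ba\in\A^\Z$. At stage $n=1,\dots,2r+1$, each interval $I$ of $n$
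sites will hold a list of $g_n(\ba_I)$ particles. At stage $1$, the
interval $\{x\}$ holds the $\phi(a_x)$ particles at $x$, each labelled
$x$. To go from stage $n$ to stage $n+1$, each $I=[i..j]$ hands
\begin{center}
its first $\beta_n(\ba_I)$ particles to $[i-1..j]$, and its other
$\alpha_n(\ba_I)$ to $[i..j+1]$.
\end{center}
An interval carrying the word $swt$ thus receives $\alpha_n(sw)$ particles
and $\beta_n(wt)$ particles. It joins the two lists in that order, and
holds $g_{n+1}(swt)$ particles as required.

Let $\dd_{x\to y}(\ba)$ count the particles labelled $x$ that are held by
$y+\B$ at the last stage. No particle is lost or copied, which gives
{\bf(C1)}. The interval $y+\B$ holds $g_{2r+1}(\ba_{y+\B})=\phi(a'_y)$
particles, which gives {\bf(C2)}. An interval receives particles only from
its own subintervals, so by induction the list at $I$ has its labels in
$I$ and depends only on $\ba_I$. For $I=y+\B$ this gives {\bf(D2)}, and
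also {\bf(D3)}, since $x\in y+\B$ implies $y+\B\subset x+\B+\B$. The
procedure is the same everywhere, which gives {\bf(D1)}.
\end{proof}

\begin{example}
For the CA of Example \ref{ex:184} we get $\alpha_2(s,w)=s\cdot(1-w)$ and
$\beta_2(w,t)=w\cdot t$. Hence $g_2(s,t)=s$, $\alpha_1=\phi$ and
$\beta_1=0$. A particle at $x$ is first handed to $[x..x+1]$. It then goes
to the interval centred at $x+1$ if $a_{x+1}=0$, and to the one centred at
$x$ if $a_{x+1}=1$.
\end{example}

The proof in \cite{Pivato} introduces a flux, shows that it is local,
bounds it in four ways with the help of Theorem \ref{thm:ineq}, and then
defines $\dd$ in four cases. The argument in \cite{MBG} matches the
particles of a finite configuration with those of its image from left to
right. One must then bound the resulting displacements in both directions,
show that distant changes do not affect them, and pass to infinite
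configurations. None of these steps is needed above: a particle never
leaves the intervals containing its starting site, and the construction
applies directly to every configuration. Our rule preserves the order of
the particles, so it is the canonical rule of \cite{MBG}, although the
proof makes no use of this.

The closest precedent for Proposition \ref{prop:split} is due to Redeker
\cite[\S4]{Redeker}, who enumerates flux functions by minimizing and
maximizing them over one letter at a time. Written in terms of the flux,
$\alpha\geq0$ and $\beta\geq0$ are his inequalities for ``lower
half-flows''. What we add is that the splitting can be read directly from
the local map, and that iterating it produces the displacement rule. See
also Imai and Alhazov \cite{IA} for rules of width $2$, and Kong, Imai and
Nakanishi \cite{KIN} for relations between binary rules of different
widths.

Reversing the induction constructs every conservative CA on $\Z$.

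\begin{cor}
Put $g_1=\phi$. For $n=1,\dots,2r$, choose $\alpha_n,\beta_n:\A^n\to\N$
with sum $g_n$, and put $g_{n+1}(swt)=\alpha_n(sw)+\beta_n(wt)$. The CA
with local map $\f:\A^{2r+1}\to\A$ conserves $\phi$ if and only if
$\phi\circ\f=g_{2r+1}$ for some such choices.
\end{cor}

\begin{proof}
Each step preserves the left side of \eqref{eq:density}, so $g_{2r+1}$ is
a density. By Proposition \ref{prop:split}, every density of width $2r+1$
arises in this way.
\end{proof}

\section{Displacement in Higher Dimensions}\label{S:higher}

On $\Z^D$ we use a different method, which does not retain the original
neighbourhood. We first allow negative numbers of particles to move, and
then cancel the negative terms.

\begin{thm}\label{thm:higher}
Let $\X=\Z^D$. If $\F$ conserves $\phi:\A\to\N$, then, once $\B$ is
replaced by a sufficiently large cube, some PDR is compatible with $\F$
and $\phi$.
\end{thm}

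\begin{proof}
We may start from $\B=[-r..r]^D$. Order $\Z^D$ lexicographically; this
order is invariant under translation. Put $M=\max\phi$,
$K=1+M(2r+1)^D$ and $\theta=1-1/K$.

\medskip\noindent{\bf Step 1: A signed rule.}
Obtain $\ba^{\leq x}$ (respectively $\ba^{<x}$) from $\ba$ by writing $o$
in place of each \emph{nonvacuum} state at a site $z>x$ (respectively
$z\geq x$). Define
\[
 e_{xy}=\phi\bigl(\F(\ba^{\leq x})_y\bigr)-\phi\bigl(\F(\ba^{<x})_y\bigr).
\]
This integer depends only on $\ba_{y+\B}$, is shift-equivariant as in
{\bf(D1)}, and satisfies $|e_{xy}|\leq M$. The two configurations differ
at most at $x$, and coincide if $\phi(a_x)=0$. So $e_{xy}=0$ unless
$x\in y+\B$ and $\phi(a_x)\geq1$. Moreover,
\begin{equation}\label{eq:signed}
 \sum_y e_{xy}=\phi(a_x),\qquad \sum_x e_{xy}=\phi(a'_y).
\end{equation}
Indeed, the first sum depends only on $\ba_{x+\B+\B}$, so we may assume
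finite support, and then it equals
$\Sigma\phi(\ba^{\leq x})-\Sigma\phi(\ba^{<x})=\phi(a_x)$. The second sum
telescopes, as $x$ increases through $y+\B$, to
$\phi(a'_y)-\phi(\f(\bc))$, where $\bc$ is a pattern of vacuum states.
Padding $\bc$ with $o$ and applying conservation gives $\phi(\f(\bc))=0$.

\medskip\noindent{\bf Step 2: Moving tokens.}
Give each site an \emph{old} vertex and a \emph{new} vertex. Draw
$|e_{xy}|$ arrows between old $x$ and new $y$, pointing to old $x$ if
$e_{xy}>0$, and to new $y$ otherwise. Each vertex meets at most $K$
arrows. On new $y$, place $\phi(a'_y)$ tokens labelled $y$.

In one round, all vertices simultaneously do the following. A vertex sorts
its tokens by label and its outgoing arrows by the site they point to, and
sends its $k$th token along its $k$th arrow until either list runs out.
The arrows used are deleted. Ties do not matter, since tokens with equal
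labels are interchangeable, as are parallel arrows.

After $t$ rounds, let the vertex $v$ have $\tau_t(v)$ tokens, $\In_t(v)$
incoming arrows and $\Out_t(v)$ outgoing arrows. Put $u(v)=\phi(a_x)$ if
$v$ is old $x$, and $u(v)=0$ if $v$ is new. Then
\begin{equation}\label{eq:invariant}
 \tau_t+\In_t-\Out_t=u,
\end{equation}
because this is \eqref{eq:signed} when $t=0$, and using up an arrow does
not change the left side. Consequently
\[
 \Out_{t+1}=\max\{0,\ \Out_t-\tau_t\}=\max\{0,\ \In_t-u\}.
\]
At a new vertex, then, $\Out_{t+1}=\In_t$. At an old vertex we have
$\In_t\leq Ku$, since one with $u=0$ meets no arrows. So there
$\Out_{t+1}\leq\theta\cdot\In_t$.

\medskip\noindent{\bf Step 3: The arrows run out in bounded time.}
Let $P_t(\rho)$ and $Q_t(\rho)$ be the sums of $\Out_t$ over the old and
the new vertices, respectively, with sites in $[-\rho..\rho]^D$. Each
arrow joins an old vertex and a new vertex at sup-distance at most $r$, so
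\[
 P_{t+1}(\rho)\leq\theta\,Q_t(\rho+r),\qquad
 Q_{t+1}(\rho)\leq P_t(\rho+r).
\]
Iterating,
\[
 P_{2T}(0)+Q_{2T}(0)\ \leq\ \theta^T\bigl(P_0(2rT)+Q_0(2rT)\bigr)
 \ \leq\ 2K\,\theta^T(4rT+1)^D.
\]
Choose $T$, independently of $\ba$, so that the right side is less than
$1$. The same bound holds around every site, so no arrows remain after
$2T$ rounds. By \eqref{eq:invariant}, old $x$ then holds exactly
$\phi(a_x)$ tokens, and the new vertices hold none.

Let $\dd_{x\to y}(\ba)$ count the tokens labelled $y$ that end on old $x$.
We have just shown {\bf(C1)} and {\bf(C2)}, and the construction commutes
with shifts. A token travels a distance of at most $2rT$. By induction on
$t$, the tokens and outgoing arrows of a vertex after $t$ rounds depend
only on the states within distance $(t+2)r$ of its site. Hence {\bf(D2)}
and {\bf(D3)} hold for the cube of radius $(2T+2)r$.
\end{proof}

Telescoping constructions of signed flows, as in Step 1, are standard; see
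\cite{HT,Taati}. Cancelling signs along alternating paths is in the spirit
of the involution principle of Garsia and Milne \cite{GM}. The use of slow
growth in Step 3 was suggested by Wehrung's cancellation theorem for
equidecomposability types under groups of subexponential growth
\cite{Wehrung}.

\section{Conclusion}

The proof in \S\ref{S:line} uses one geometric fact: no other translate of
an interval contains both of its endpoints. This splits a conservative
rule of radius $r$ into $2r$ stages, in each of which a particle has two
choices.

The rule of \S\ref{S:higher}, however, has speed and range that depend on
$\max\phi$ and $D$ as well as on $r$. When $D\geq2$, can a local rule
always keep the displacements inside the original cube $\B$? Step 3 also
depends on the growth of $\Z^D$. Which groups of exponential growth admit
a displacement rule for every $\N$-valued conservation law?

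\end{document}
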